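\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cov*}{Theorem on Covariants of Vectors and Covectors}
\newtheorem*{sl*}{Theorem on the Special Linear Nullcone}
\newtheorem*{iso*}{Theorem on Isotropic Nullcones}
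\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Local cohomology with support in the nullcones of the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the $\D$--module composition factors and the characters of the local cohomology modules with support in the nullcone of $\SL(G)$ acting on any number of vectors and covectors. Without covectors this is the theorem of Raicu, Weyman and Witt on maximal minors. As an application, we determine which local cohomology modules of each module of covariants are non-zero below the top degree, and we classify the Cohen--Macaulay modules of covariants. We obtain the composition factors and the non-vanishing for the general linear, symplectic and special orthogonal groups as well.
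\end{abstract}

\maketitle

\section{Introduction}

This paper describes the local cohomology modules $H^j_N(S)$ of a polynomial ring $S$ over $\C$ with support in the nullcone $N$ of a classical group $H$. There are two settings, and in neither do we restrict the dimensions.
\begin{itemize}
\item $E,F,G$ have dimensions $p,q,n$, the ring is $S=\Sym(E\oo G\oplus F\oo G^*)$, and $H$ is $\GL(G)$ or $\SL(G)$. With $V=G^*$, the points of $X=\Spec S$ are pairs of maps $A:E\to V$, $B:V\to F^*$. The nullcones are
\[N_{\GL}=\{BA=0\},\qquad N_{\SL}=\{BA=0,\ \rk A<n,\ \rk B<n\}.\]
\item $E$ has dimension $p$, and $V$ has dimension $n$ and carries a non-degenerate form, symmetric ($\eps=1$) or skew--symmetric ($\eps=-1$). The ring is $S=\Sym(E\oo V)$, and $H$ is $\SO(V)$ or $\Sp(V)$. The nullcone consists of the maps $A\in X=\Hom(E,V)$ with isotropic image.
\end{itemize}

The interest of these modules for invariant theory comes from the identity
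\begin{equation}\label{eq:cov}
H^j_{\m}\big((S\oo U)^H\big)=\big(H^j_N(S)\oo U\big)^H,
\end{equation}
where $U$ is a finite dimensional $H$--representation and $\m$ is the maximal homogeneous ideal of $S^H$. (Use the \v{C}ech complex on generators of $\m$.) When $q=0$ and $p>n$, the variety $N_{\SL}$ is cut out by the maximal minors of a generic matrix. Raicu, Weyman and Witt \cite{RWW} computed the characters of its local cohomology modules, building on \cite{Witt}. They deduced that $(S\oo S_\mu G)^{\SL(G)}$ is Cohen--Macaulay precisely when all the differences $\mu_s-\mu_{s+1}$ are less than $p-n$. We extend both results to all $p$ and $q$. Replacing $G$ by $G^*$ exchanges $p$ and $q$, so the next theorem covers every case. We count the zero module as Cohen--Macaulay.

\begin{cov*}[Theorem~\ref{thm:cov}]
Let $n\geq2$ and $p\geq q\geq0$, and let $\mu=(\mu_1\geq\cdots\geq\mu_n)$. The module $(S\oo S_\mu G)^{\SL(G)}$ is Cohen--Macaulay if and only if the relevant condition below holds:
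\[
\begin{array}{ll}
p>n,\ q\leq n-2: & \mu_s-\mu_{s+q+1}<p-n\ \text{ for } s=1,\dots,n-q-1;\\
p=n,\ q\leq n-2: & \mu_1=\mu_{q+1};\\
p\geq n,\ q\geq n-1: & \mu_1-\mu_n\leq p+q-2n+1;\\
p<n: & p+q\leq n+1\ \text{ or }\ \mu_{n-p+1}-\mu_q\leq1.
\end{array}
\]
\end{cov*}

Theorem~\ref{thm:cov} also lists all the degrees below the top one in which the local cohomology of this module is non-zero, so it gives the depth. It rests on a description of $H^j_{N_{\SL}}(S)$ as a module over the Weyl algebra $\D$ of $X$. For $0\leq a\leq p$, $0\leq b\leq q$ and $a+b\leq n$, let
\[O_{a,b}=\{BA=0,\ \rk A=a,\ \rk B=b\},\]
and let $D_{a,b}$ be the intersection cohomology $\D$--module of its closure. We call $(a,b)$ \emph{regular} if $a,b\geq0$, $a+b\leq n$, $a\geq n-q$ and $b\geq n-p$, and we put
\[j(a,b)=pq-(p-n+b)(q-n+a).\]

\begin{sl*}[Theorems~\ref{thm:SL}, \ref{thm:char}, \ref{thm:occur}]
Let $p\geq n\geq1$ and $q\geq0$. The composition factors of $H^\bullet_{N_{\SL}}(S)$ are the following, each occurring once:
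\begin{enumerate}
\item $D_{a,b}$ in degree $j(a,b)$, for $(a,b)$ regular with $a,b\geq1$;
\item $D_{a,0}$ in degree $nq+(n-a)(p-n)+1$, for $a=0$ and for $0<a<n-q$.
\end{enumerate}
If $p>n$ and $j\neq pq$ then $H^j_{N_{\SL}}(S)$ is semisimple. The $\GL(E)\times\GL(F)\times\GL(G)$--character of each factor is given by the determinantal formula \eqref{eq:JT}. The representation $S_\la G$ occurs in the factor $D_{a,b}$ if and only if
\[a\leq a(\la),\qquad b\leq b(\la),\qquad a+b(\la)\geq n-q,\]
where $a(\la)=\#\{i:\la_i\geq q-n+i\}$ and $b(\la)=\#\{i:\la_i<i-p\}$.
\end{sl*}

For $q=0$ only factors of the second kind are present, and we recover the Theorem on Maximal Minors of \cite{RWW} (Remark~\ref{rem:RWW}). If $p,q<n$ then $N_{\SL}=N_{\GL}$, and Theorem~\ref{thm:GL} treats $N_{\GL}$ for all $p,q,n$.

\begin{example}
For $(n,p,q)=(4,7,1)$ the non-zero modules $H^j_{N_{\SL}}(S)$ are
\[H^7=D_{3,1},\qquad H^{11}=D_{2,0},\qquad H^{14}=D_{1,0},\qquad H^{17}=D_{0,0}.\]
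The Cohen--Macaulay modules of covariants are those with $\mu_1-\mu_3\leq2$ and $\mu_2-\mu_4\leq2$.
\end{example}

In the second setting, put $\kappa(k)=k(k+\eps)/2$ and $r=\lfloor n/2\rfloor$. For $0\leq a\leq\min(p,r)$, let $D_a$ be the intersection cohomology $\D$--module of the closure of $O_a=\{A\in N:\rk A=a\}$. It is simple, except that it is a sum of two simple modules when $\eps=1$ and $n=2a>0$.

\begin{iso*}[Theorems~\ref{thm:iso}, \ref{thm:isooccur}]
The module $H^\bullet_N(S)$ is built from the following $D_a$, each occurring once:
\begin{enumerate}
\item $D_a$ in degree $\kappa(p)-\kappa(p-n+a)$, for $a\geq n-p$;
\item $D_a$ in degree $\kappa(p)$, for those $a<n-p$ such that $a=p$ or $n-p-a\equiv(1+\eps)/2\pmod 2$.
\end{enumerate}
If $a\geq1$ and $a>n-p$, the irreducible $H$--representation of highest weight $\la$ occurs in $D_a$ if and only if $|\la_a|\geq p-n+a+\eps$.
\end{iso*}

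The closest earlier work is that of Van den Bergh \cite{VdB}. He described the composition factors of the local cohomology of the nullcone of a connected reductive group, under a hypothesis asking that certain collapsing maps be birational and small. That hypothesis holds when there are enough copies of each representation, and in that range our lists of factors can be extracted from his theorem. It does not hold in general: for $\SL(G)$ with $1\leq q\leq n-2$, some of these maps are not even birational. For the general linear, orthogonal and symplectic groups, Howe duality leads to free resolutions of the modules of covariants \cite{EW,EH,SSW}, and from these to their depth and to the Cohen--Macaulay ones \cite{AH,Arm}. For those groups our contribution is the composition factors in all ranges and the full set of non-vanishing degrees. We know of no earlier classification for $\SL(G)$ acting on both vectors and covectors for arbitrary $n$. The arithmetic rank and the local cohomological dimension of the classical nullcones were computed in \cite{JPSW,BMS}. The results of \cite{RWW} have been extended in another direction, to minors and Pfaffians of any size \cite{RW1,RW2} and to Schubert varieties in Hermitian symmetric spaces \cite{Per}; the latter include some irreducible components of nullcones.

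Our strategy does not involve $\operatorname{Ext}$ modules. Along an orbit, each of our nullcones is locally the product of a smooth variety and a smaller variety of a similar kind. So it is enough to count the composition factors supported at the origin, and we show that a single one dimensional representation counts them. The factors that matter for covariants turn out to have small resolutions, even in the ranges where other orbit closures do not, and this gives their characters. Several of these ideas have precedents. Reduction to smaller matrices is used in \cite{LR}. Recognizing simple modules by a weight, and computing characters through Euler characteristics of direct images, are techniques from \cite{Rai}. Cyclic equivariant modules like the one in Lemma~\ref{lem:witness} are studied in \cite{LW}.

Section~\ref{sec:prelim} fixes notation and collects standard facts, and Section~\ref{sec:tools} develops the three tools just mentioned. Section~\ref{sec:linear} deals with $\GL(G)$ and $\SL(G)$, and Section~\ref{sec:iso} with $\SO(V)$ and $\Sp(V)$.

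\section{Preliminaries}\label{sec:prelim}

\subsection{Representation theory \cite{Wey}}
We write $S_\la$ for Schur functors, and $h_k$ for the character of $\Sym^k$, with $h_k=0$ for $k<0$. Let $\Gamma'=\GL(E)\times\GL(F)$ in the first setting and $\Gamma'=\GL(E)$ in the second. If $M$ is a representation of $\Gamma'\times H$ and $U$ is an irreducible $H$--representation, then $[M:U]$ denotes the $\Gamma'$--character of $\Hom_H(U,M)$. It is a series in the eigenvalues $e_1,\dots,e_p$ on $E$ and $f_1,\dots,f_q$ on $F$.

Let $p\geq n$, and let $\mathcal Q$ be the tautological bundle on the Grassmannian of $n$--dimensional quotients of $E$. We need three cases of Bott's theorem \cite[Ch.~4]{Wey}, for dominant $\la\in\mathbb Z^n$:
\begin{itemize}
\item[(B1)] if $\la_n\geq0$, the only cohomology of $S_\la\mathcal Q$ is $H^0=S_\la E$;
\item[(B2)] if $n-p\leq\la_n<0$, then $S_\la\mathcal Q$ has no cohomology;
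\item[(B3)] the only cohomology of $\det(\mathcal Q)^{-p}$ is $H^{n(p-n)}=\det(E)^{-n}$.
\end{itemize}

Given distinct non-zero $z_1,\dots,z_\ell$, let $\Pi(z)=\prod_u(z-z_u)$ and $\sigma_k=\sum_u z_u^k/\Pi'(z_u)$. Expanding both sides of
\begin{equation}\label{eq:pf}
\frac1{\prod_u(1-z_uv)}=\sum_u\frac{z_u^{\ell-1}}{\Pi'(z_u)}\cdot\frac1{1-z_uv}
\end{equation}
at $v=0$ and at $v=\infty$ gives
\begin{equation}\label{eq:sigma}
\sigma_k=h_{k-\ell+1}(z)\ \ (k\geq0),\qquad \sigma_k=\frac{(-1)^{\ell-1}}{z_1\cdots z_\ell}\,h_{-k-1}(z^{-1})\ \ (k\leq\ell-2).
\end{equation}

\begin{lemma}\label{lem:det}
Let $(g_{i,u})$ be an $n\times\ell$ matrix with $n\leq\ell$. Let $\mathbf M$ be the square matrix obtained by appending the rows $(z_u^k)_u$ for $0\leq k<\ell-n$. Then
\[\det\Big(\sum_u\frac{g_{i,u}z_u^{j-1}}{\Pi'(z_u)}\Big)_{1\leq i,j\leq n}=\pm\frac{\det\mathbf M}{\prod_{u<u'}(z_u-z_{u'})}.\]
\end{lemma}

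\begin{proof}
Multiply $\mathbf M$ by the $\ell\times\ell$ matrix $(z_u^{j-1}/\Pi'(z_u))_{u,j}$, whose determinant is $\pm\prod_{u<u'}(z_u-z_{u'})^{-1}$. The appended rows become $(\sigma_{k+j-1})_j$. By \eqref{eq:sigma} these entries are $0$ for $k+j<\ell$ and $1$ for $k+j=\ell$. So the product is block triangular, and its lower right block has determinant $\pm1$.
\end{proof}

\subsection{Equivariant $\D$--modules \cite{HTT}}
Let a connected group $\Gamma$ act linearly on $X=W^*$, and let $Z\subset X$ be closed and $\Gamma$--stable. The modules $H^j_Z(S)$ are holonomic and equivariant, and so are their subquotients. The $\Gamma$--action on such a module is determined by the $\D$--module structure. If $Z$ has finitely many orbits, the support of each composition factor is an orbit closure.

For an irreducible $Y\subset X$, let $D(Y)$ be the simple module that corresponds to the trivial local system on the smooth locus of $Y$. In particular
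\[\delta:=D(\{0\})=\det(W^*)\oo\Sym(W^*).\]
If $\pi:\tilde Y\to Y$ is a small resolution, the direct image $\pi_+\OO_{\tilde Y}$ is $D(Y)$, concentrated in degree $0$.

\begin{lemma}\label{lem:ss}
Let $M$ be holonomic. If the support of no composition factor of $M$ is contained in the support of another, then $M$ is semisimple.
\end{lemma}

\begin{proof}
Let $Y$ be the union of the pairwise intersections of the supports. Away from $Y$ the supports are disjoint, so $M$ is there the direct sum of its factors. No factor is supported in $Y$, so $M$ is the intermediate extension of its restriction to $X\setminus Y$.
\end{proof}

\section{Composition factors via slices and a distinguished weight}\label{sec:tools}

In this section $H$ is $\GL(G)$, $\SO(V)$ or $\Sp(V)$. We put $\Gamma=\Gamma'\times H$ and $\chi=\det(W^*)$. For a $\Gamma$--representation $M$, let $M_\chi$ be the subspace on which $\Gamma$ acts by $\chi$.

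\begin{lemma}\label{lem:witness}
The multiplicity of $\delta$ in an equivariant holonomic $\D$--module $M$ is $\dim M_\chi$.
\end{lemma}

\begin{proof}
The functor $M\mapsto M_\chi$ is exact, and $\dim\delta_\chi=1$ because $\Gamma$ contains the homotheties. So we must show that a simple $M$ with $M_\chi\neq0$ is isomorphic to $\delta$.

Let $Q$ be the quotient of $\D$ by the left ideal generated by the operators $\xi-\chi(\xi)$, for $\xi\in\operatorname{Lie}\Gamma$. Let $\Gamma$ act on $Q$ so that the generator has weight $\chi$. Both $M$ and $\delta$ are equivariant quotients of $Q$. If $M\not\simeq\delta$ then $M\oplus\delta$ is one too, and $\dim Q_\chi\geq2$. On the other hand, the order filtration shows that
\[\dim Q_\chi\leq\dim(\OO(T^*X)/\mathfrak a)^\Gamma,\]
where $\mathfrak a$ is the ideal of the moment map. We claim that this ring of invariants is $\C$.

Let $A^\vee:V\to E$ and $B^\vee:F^*\to V$ be the cotangent coordinates, and let $C=AA^\vee\in\End(V)$. In the first setting $\mathfrak a$ is generated by the entries of $A^\vee A$, $BB^\vee$ and $C-B^\vee B$. In the second it is generated by the entries of $A^\vee A$ and $C-C^\dagger$, where $\dagger$ denotes the adjoint. By the first fundamental theorem for $\Gamma'$, the ring $(\OO(T^*X)/\mathfrak a)^{\Gamma'}$ is generated in both cases by the entries of $C$. It is therefore an $H$--equivariant quotient of the ring of functions on $\End(V)$, respectively on the self--adjoint endomorphisms. The $H$--invariants of these rings are generated by the traces $\tr(C^k)$, $k\geq1$. Since $\tr(C^k)=\tr((A^\vee A)^k)\in\mathfrak a$, the claim follows.
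\end{proof}

\begin{lemma}\label{lem:slice}
Let $Z\subset X$ be closed, let $O\subset Z$ be an orbit, and let $\Omega\subset X$ be open. Let $Y\subset\Omega$ be a smooth closed subvariety of codimension $e$ containing $Z\cap\Omega$. Suppose that $Y\simeq\Sigma\times X'$, with $\Sigma$ smooth and irreducible and $X'=\Spec S'$ a vector space, in such a way that
\[Z\cap\Omega=\Sigma\times Z',\qquad \overline O\cap\Omega=\Sigma\times\{0\}.\]
Then every composition factor of $H^j_Z(S)$ with support $\overline O$ is isomorphic to $D(\overline O)$. The number of these factors is the multiplicity of $\delta$ in $H^{j-e}_{Z'}(S')$.
\end{lemma}

\begin{proof}
Let $i:Y\to\Omega$ be the inclusion, and let $\Phi(M)=i_+(\OO_\Sigma\boxtimes M)$. Since $Z\cap\Omega\subset Y$, Kashiwara's equivalence gives $H^j_Z(S)|_\Omega=\Phi(H^{j-e}_{Z'}(S'))$. The functor $\Phi$ is exact, preserves simplicity, and multiplies supports by $\Sigma$. The only simple module on $X'$ supported at $0$ is $\delta$, and $\Phi(\delta)=D(\overline O)|_\Omega$. Finally, a simple module on $X$ whose support meets $\Omega$ has a simple restriction to $\Omega$, and is determined by it.
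\end{proof}

Let $v$ be the variable on a maximal torus $T\subset H$, and let $\CT$ denote the constant term in $v$. Write $U_\la$ for the irreducible representation of highest weight $\la$. Its character is $J_{\la+\rho}/J_\rho$, where $J_\nu(v)=\sum_w\operatorname{sgn}(w)v^{w\nu}$ is the sum over the Weyl group.

\begin{lemma}\label{lem:euler}
Let $P\subset H$ be a parabolic subgroup with Levi factor $L\supset T$, and let $W_L$ be the Weyl group of $L$. Let $X_0\subset X$ be a $\Gamma'\times P$--stable linear subspace such that $H\times^PX_0$ is a small resolution of $Y=H\cdot X_0$. Let $\Delta=H^{\operatorname{codim}X_0}_{X_0}(S)$. Assume that each $T$--weight space of $\Delta$ is finite dimensional in each degree and zero in large degrees. Then
\[[D(Y):U_\la]=\frac{(-1)^{\dim H/P}}{|W_L|}\,\CT\big(J_{\la+\rho}(v^{-1})\,J_\rho(v)\,[\Delta]\big),\]
where $[\Delta]$ is the $\Gamma'\times T$--character of $\Delta$.
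\end{lemma}

\begin{proof}
Factor the resolution through $H/P\times X$. The direct image of the structure sheaf under the closed embedding, viewed as a sheaf on $H/P$, is the homogeneous sheaf $\mathcal H$ with fibre $\Delta$. Hence $D(Y)$ is the only non-zero hypercohomology of the de Rham complex $\Omega^\bullet_{H/P}\oo\mathcal H$, and it lies in degree $\dim H/P$.

Let $\mathfrak u$ be the Lie algebra of the unipotent radical of $P$. The fibre of $\Omega^k_{H/P}$ is $\bigwedge^k\mathfrak u$. By Frobenius reciprocity, $\Hom_H(U_\la,H^\bullet(H/P,\Omega^k\oo\mathcal H))$ is the cohomology of the complex
\[\textstyle\Hom_L\big(\bigwedge^\bullet\mathfrak u\oo U_\la,\ \bigwedge^k\mathfrak u\oo\Delta\big).\]
This complex is finite dimensional in each degree, so we can take Euler characteristics. The two exterior algebras contribute $\prod(1-v^\alpha)$, taken over the roots of $H$ that are not roots of $L$. Weyl's integration formula for $L$ contributes $1/|W_L|$ and the same product over the roots of $L$. The product over all roots is $J_\rho(v)J_\rho(v^{-1})$, and the formula follows.
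\end{proof}

\section{Local cohomology with support in the general and special linear nullcones}\label{sec:linear}

We work in the first setting. Here $\chi=\det(E)^{-n}\det(F)^{-n}\det(G)^{q-p}$, and the $\Gamma$--orbits in $N:=N_{\GL}$ are the $O_{a,b}$. The orbit $O_{a',b'}$ lies in the closure of $O_{a,b}$ if and only if $a'\leq a$ and $b'\leq b$. We put
\[d_0=n(p+q)-n^2,\qquad N^+=N\cap\{\rk A<n\},\qquad N^-=N\cap\{\rk B<n\}.\]

\subsection{The factors at the origin}

\begin{lemma}\label{lem:origin}
\begin{enumerate}
\item[(a)] In $H^\bullet_N(S)$, the module $\delta$ occurs once, in degree $d_0$, if $p,q\geq n$. It occurs once, in degree $pq$, if $p=q<n$. Otherwise it does not occur.
\item[(b)] Let $p\geq n\geq1$. In $H^\bullet_{N^+}(S)$, the module $\delta$ occurs once, in degree $d_0+1$, if $q<n$. It does not occur if $q\geq n$.
\item[(c)] Let $p\geq n\geq1$. In $H^\bullet_{N_{\SL}}(S)$, the module $\delta$ occurs once, in degree $d_0+1$.
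\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$. By Lemma~\ref{lem:witness} we have to compute $\chi$--parts. Since $N$ is defined by $\GL(G)$--invariants, $H^\bullet_N(-)$ commutes with taking $\GL(G)$--isotypic components. Note that $S_\la G\oo S_\beta G^*$ contains $\det(G)^{q-p}$ only when $\la_i=\beta_i+q-p$ for all $i$.

If $q<n$ and $p>q$, the Cauchy formula now shows that $S$ does not contain $\det(G)^{q-p}$, because $\beta$ would need $n$ non-zero parts. So $H^\bullet_N(S)_\chi=0$. The case $p<n$, $q>p$ is symmetric.

If $p=q<n$, the relevant component of $S$ is $R=S^{\GL(G)}=\Sym(E\oo F)$. Its only local cohomology is
\[H^{pq}_\m(R)=\det(E)^{-p}\det(F)^{-p}\oo\bigoplus_\alpha S_\alpha E^*\oo S_\alpha F^*.\]
This contains $\chi$ once, for $\alpha=((n-p)^p)$. We have proved (a) when $\min(p,q)<n$.

Now let $p\geq n$, and let $X^\circ\subset\Hom(E,V)$ be the set of surjective maps. It is a principal $\GL(V)$--bundle over the Grassmannian, so
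\begin{equation}\label{eq:Xo}
H^j(X^\circ,\OO)=\bigoplus_{\la\text{ dominant}}H^j(S_\la\mathcal Q)\oo S_\la G.
\end{equation}
Since $N\setminus N^+=X^\circ\times\{B=0\}$, there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^j_{N^+}(S)\to H^j_N(S)\to H^{j-nq}(X^\circ,\OO)\oo\delta_B\to\cdots,
\end{equation}
where $\delta_B=\det(F)^{-n}\det(G)^q\oo\Sym(F^*\oo G)$. Only the constants of $\Sym(F^*\oo G)$ can contribute to the $\chi$--part of the third term. By \eqref{eq:Xo} and (B3), that part is one dimensional for $j=nq+n(p-n)=d_0$, and zero for other $j$. If $q<n$ we already know that $H^\bullet_N(S)_\chi=0$, and (b) follows in this case.

Suppose that $q\geq n$, and let $Y=\{\rk A<n\}$. By \eqref{eq:Xo}, (B1) and (B2), every $S_\la G$ in $H^\bullet_Y(\Sym(E\oo G))$ has $\la_n<n-p\leq q-p$. Therefore
\[H^\bullet_Y(S)=H^\bullet_Y(\Sym(E\oo G))\oo\Sym(F\oo G^*)\]
does not contain $\det(G)^{q-p}$. The spectral sequence $H^i_N(H^k_Y(S))\Rightarrow H^{i+k}_{N^+}(S)$ gives $H^\bullet_{N^+}(S)_\chi=0$. This completes (b), and by \eqref{eq:les} it also completes (a).

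For (c), if $q<n$ then $N_{\SL}=N^+$. If $q\geq n$ then $\delta$ occurs for neither $N^+$ nor $N^-$. We conclude by (a) and the Mayer--Vietoris sequence for $N^+\cup N^-=N$ and $N^+\cap N^-=N_{\SL}$.
\end{proof}

\subsection{The composition factors}

Fix an orbit $O_{a,b}$ and let $c=n-a-b$. Choose decompositions
\[E=E_1\oplus E',\qquad V=V_1\oplus V'\oplus V_3,\qquad F^*=F'^*\oplus F_3,\]
with $\dim E_1=\dim V_1=a$ and $\dim V_3=\dim F_3=b$. Let $\Omega$ be the open set where the blocks $A_{11}:E_1\to V_1$ and $B_{33}:V_3\to F_3$ are invertible. Let $Y\subset\Omega$ be defined by $BA(E_1)=0$ and $BA(E)\subset F'^*$.

For a point of $Y$, the subspaces $K=A(E_1)$ and $K'=B^{-1}(F'^*)$ satisfy $K\subset\ker B$ and $\im A\subset K'$. They are complementary to $V'\oplus V_3$ and to $V_3$ respectively. So there is a unique block lower unitriangular $g\in\GL(V)$ with $gV_1=K$ and $g(V_1\oplus V')=K'$, and then
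\[g^{-1}A=\begin{pmatrix}A_{11}&A_{12}\\0&A'\\0&0\end{pmatrix},\qquad Bg=\begin{pmatrix}0&B'&B_{23}\\0&0&B_{33}\end{pmatrix}.\]
Conversely, any such data with $A_{11}$ and $B_{33}$ invertible give a point of $Y$. Hence $Y\simeq\Sigma\times X'$. Here $X'$ is the space of pairs $(A',B')$, with parameters
\[(n',p',q')=(c,\ p-a,\ q-b),\]
and $\Sigma$ is smooth and irreducible of dimension $ab+ac+bc+ap+bq$. The codimension of $Y$ is $e=pq-p'q'$. On $Y$ we have $\rk A=a+\rk A'$ and $\rk B=b+\rk B'$, and $BA=0$ if and only if $B'A'=0$. Thus Lemma~\ref{lem:slice} applies to both $N$ and $N_{\SL}$. Note that
\begin{equation}\label{eq:degree}
e+c(p'+q')-c^2=pq-(p'-c)(q'-c)=j(a,b),
\end{equation}
and that $(a,b)$ is regular if and only if $p',q'\geq c$.

\begin{theorem}\label{thm:GL}
For all $p,q,n$, the composition factors of $H^\bullet_{N_{\GL}}(S)$ are the following, each occurring once:
\begin{enumerate}
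\item $D_{a,b}$ in degree $j(a,b)$, for $(a,b)$ regular;
\item $D_{a,b}$ in degree $pq$, for $0\leq p-a=q-b<n-a-b$.
\end{enumerate}
The module $H^j_{N_{\GL}}(S)$ is semisimple for $j<pq$.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:slice}, $Z'$ is the general linear nullcone of $X'$. The list follows from Lemma~\ref{lem:origin}(a) and \eqref{eq:degree}. If two distinct regular pairs have the same value $j(a,b)<pq$, then they are incomparable, so Lemma~\ref{lem:ss} applies.
\end{proof}

\begin{theorem}\label{thm:SL}
Let $p\geq n\geq1$. The composition factors of $H^\bullet_{N_{\SL}}(S)$ are the following, each occurring once:
\begin{enumerate}
\item $D_{a,b}$ in degree $j(a,b)$, for $(a,b)$ regular with $a,b\geq1$;
\item $D_{a,0}$ in degree $nq+(n-a)(p-n)+1$, for $a=0$ and for $0<a<n-q$.
\end{enumerate}
If $p>n$ and $j\neq pq$ then $H^j_{N_{\SL}}(S)$ is semisimple.
\end{theorem}

\begin{proof}
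The orbits in $N_{\SL}$ are those with $a,b<n$. For each of them $p'\geq c$, and
\[Z'=\{B'A'=0,\ \rk A'<c+b,\ \rk B'<c+a\}.\]
We apply Lemmas~\ref{lem:slice} and~\ref{lem:origin}, marking with a prime the varieties attached to $X'$.
\begin{itemize}
\item If $a,b\geq1$ then $Z'=N'$. As $p'\geq c$, the factor occurs exactly when $q'\geq c$, in degree $j(a,b)$.
\item If $a\geq1$ and $b=0$ then $Z'=N'^+$. The factor occurs exactly when $q<c$. Its degree is $j(a,0)+1=nq+(n-a)(p-n)+1$.
\item If $a=0$ and $b\geq1$ then $Z'=N'^-$, and the factor does not occur. For $q'\geq c$ this is Lemma~\ref{lem:origin}(b) with the two sides exchanged. For $q'<c$ we have $Z'=N'$ and $p'\neq q'$, so it is Lemma~\ref{lem:origin}(a).
\item The case $a=b=0$ is Lemma~\ref{lem:origin}(c).
\end{itemize}

Let $p>n$. The factors of the second kind lie in distinct degrees. These degrees exceed those of the first kind: for $q<n$ they exceed $pq$, and for $q\geq n$ the only one is $j(0,0)+1$. Semisimplicity follows as in Theorem~\ref{thm:GL}.
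\end{proof}

\subsection{The characters}

For $k\in\mathbb Z$ define
\begin{gather*}
m^+_k=\det(F^*)\,h_{k-q}(E\oplus F^*),\qquad m^-_k=\det(E^*)\,h_{-k-p}(E^*\oplus F),\\
m^0_k=\det(E^*\oplus F^*)\sum_{i\geq0}h_i(E^*)\,h_{i+k+p-q}(F^*).
\end{gather*}
We call $(a,b)$ \emph{small} if it is regular, or if $b=0$ and $0\leq a\leq n\leq p$. All the pairs in Theorem~\ref{thm:SL} are small. If a small pair exists then $p+q\geq n$.

\begin{theorem}\label{thm:char}
If $(a,b)$ is small and $c=n-a-b$, then $(-1)^{ab+ac+bc}\,[D_{a,b}:S_\la G]$ is the coefficient of $t_1^at_2^b$ in
\begin{equation}\label{eq:JT}
\det\big(t_1\,m^+_{\la_i-i+j}+m^0_{\la_i-i+j}+t_2\,m^-_{\la_i-i+j}\big)_{1\leq i,j\leq n}.
\end{equation}
\end{theorem}

\begin{proof}
Let $P$ be the stabilizer of the flag $V_1\subset V_1\oplus V'$, and let $X_0=\Hom(E,V_1)\oplus\Hom(V_3,F^*)$. The variety $\GL(V)\times^PX_0$ maps birationally onto $\overline O_{a,b}$. Its fibre over a point of $O_{a-i,b-k}$ is a flag variety of dimension $ik+ic+kc$. We have $\dim O_{a,b}=ap+bq+ab+ac+bc$. So the codimension of $O_{a-i,b-k}$ in $\overline O_{a,b}$ exceeds twice the dimension of the fibre by
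\[i(p-n+b)+k(q-n+a)+i^2-ik+k^2.\]
For a small pair this is positive when $(i,k)\neq(0,0)$, so the resolution is small.

Let $v_1,\dots,v_n$ be the weights of $G$. The module $\Delta$ is a tensor product of $n$ factors, one for each $v_u$. If $v_u$ is dual to a weight of $V_1$, $V'$ or $V_3$, the factor has character respectively
\[\frac{\det(F^*)\,v^q}{\prod(1-e_iv)\prod(1-v/f_j)},\qquad
\frac{\det(E^*\oplus F^*)\,v^{q-p}}{\prod(1-1/e_iv)\prod(1-v/f_j)},\qquad
\frac{\det(E^*)\,v^{-p}}{\prod(1-1/e_iv)\prod(1-f_j/v)},\]
where $v=v_u$ and each $1/(1-x)$ is expanded as $\sum x^k$. These are the series $\sum_km^\tau_kv^k$ for $\tau=+,0,-$. Write $\tau(u)$ for the type of $v_u$. The finiteness hypothesis of Lemma~\ref{lem:euler} holds, and
\[J_{\la+\rho}(v^{-1})J_\rho(v)=\sum_{w\in\mathfrak S_n}\det\big(v_{w(i)}^{-\la_i+i-j}\big).\]
The constant term in that lemma is therefore $\sum_w\det\big(m^{\tau(w(i))}_{\la_i-i+j}\big)$. Each assignment of $a$ signs $+$ and $b$ signs $-$ to the rows arises $a!\,b!\,c!=|W_L|$ times, which proves the formula.
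\end{proof}

\begin{theorem}\label{thm:occur}
If $(a,b)$ is small, then $S_\la G$ occurs in $D_{a,b}$ if and only if $a\leq a(\la)$, $b\leq b(\la)$ and $a+b(\la)\geq n-q$. For a regular pair the last condition is automatic.
\end{theorem}

\begin{proof}
The series $m^0_k$ converge absolutely for $|e_i|,|f_j|>1$, so we may treat them as functions. Put $\ell=p+q$, $z=(e_1,\dots,e_p,f_1^{-1},\dots,f_q^{-1})$ and $\eta=\det(F^*)$. Write $\sigma_k=\sigma'_k+\sigma''_k$, separating the terms with $u\leq p$ from those with $u>p$. The series $\sum m^0_kv^k$ is the expansion of $(-1)^p\eta v^q/\prod_u(1-z_uv)$ on $|v|=1$. From \eqref{eq:pf} and \eqref{eq:sigma} we get, with $k'=k+p-1$,
\[
\begin{array}{llll}
m^+_k=\eta\sigma_{k'},& m^0_k=(-1)^p\eta\sigma''_{k'},& m^-_k=0&\text{if }k'\geq0,\\[2pt]
m^+_k=0,& m^0_k=(-1)^{p+1}\eta\sigma'_{k'},& m^-_k=(-1)^{\ell-1}\eta\sigma_{k'}&\text{if }k'\leq\ell-2.
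\end{array}
\]

Let $\xi_i=\la_i+p-i$. In row $i$ of \eqref{eq:JT} we have $k'=\xi_i+j-1$. Call the row \emph{high} if $\xi_i\geq\ell-n$, \emph{low} if $\xi_i<0$, and \emph{middle} otherwise. There are $a_0=a(\la)$ high rows, $b_0=b(\la)$ low rows and $c_0=n-a_0-b_0$ middle rows. The first line of formulas applies throughout a high or middle row, and the second throughout a low or middle row.

Replace $t_1,t_2$ by $(-1)^pt_1,(-1)^qt_2$. Up to a factor $\pm\eta$ in each row, \eqref{eq:JT} becomes the determinant of Lemma~\ref{lem:det} with $g_{i,u}=\gamma_{i,u}z_u^{\xi_i}$, where $\gamma_{i,u}$ is given by
\[
\begin{array}{c|ccc}
&\text{high}&\text{middle}&\text{low}\\\hline
u\leq p&t_1&0&1+t_2\\
u>p&1+t_1&1&t_2
\end{array}
\]
So it remains to decide when $t_1^at_2^b$ occurs in $\det\mathbf M$.

Take the Laplace expansion of $\det\mathbf M$ along the first $p$ columns. A term sends $p$ rows to the left block and $q$ rows to the right block. It is non-zero exactly when every middle row goes to the right, and the appended row with the same exponent goes to the left. Such a term is a product of two alternants, times
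\[\pm\,t_1^{a'}(1+t_1)^{a_0-a'}\,t_2^{b'}(1+t_2)^{b_0-b'}.\]
Here $a'$ is the number of high rows sent left and $b'$ is the number of low rows sent right. Different terms have different pairs of exponent sets, so their products of alternants are linearly independent. The remaining appended rows can go to either side. Hence a term with given $0\leq a'\leq a_0$ and $0\leq b'\leq b_0$ exists if and only if
\begin{equation}\label{eq:fit}
a'+(b_0-b')+c_0\leq p\qquad\text{and}\qquad(a_0-a')+b'+c_0\leq q.
\end{equation}

Thus $S_\la G$ occurs if and only if \eqref{eq:fit} has a solution with $a'\leq a\leq a_0$ and $b'\leq b\leq b_0$. In that case the second inequality gives $n-q\leq a'+b_0-b'\leq a+b_0$. Conversely, assume the three conditions of the theorem, and take $a'=a$ and $b'=b$. The first inequality holds because $b\geq n-p$. The second reads $a+b_0-b\geq n-q$. This is clear for a regular pair, and it is the third condition when $b=0$.
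\end{proof}

\begin{remark}\label{rem:RWW}
Let $q=0$, $p>n$ and $s=n-a$. The conditions of Theorem~\ref{thm:occur} say that $\la_{n-s}\geq-s$ and $\la_{n-s+1}\leq-s-(p-n)$. The Laplace expansion then has a single term, which is the Weyl numerator for the $\GL(E)$--weight
\[(\la_1,\dots,\la_{n-s},(-s)^{p-n},\la_{n-s+1}+p-n,\dots,\la_n+p-n).\]
This is the formula of \cite{RWW} for the local cohomology in degree $s(p-n)+1$.
\end{remark}

\begin{remark}
The only factors to which Theorem~\ref{thm:char} does not apply are those of Theorem~\ref{thm:GL}(2). They require $p,q<n$ and lie in $H^{pq}_N(S)$. The character of that module is determined by the characters of the others. Indeed, $\Hom_{\GL(G)}(S_\la G,S)$ has a finite equivariant free resolution over $\Sym(E\oo F)$. So $\sum_j(-1)^j[H^j_N(S):S_\la G]$ and $[S:S_\la G]$ are expansions of the same rational function.
\end{remark}

\subsection{Proof of the Theorem on Covariants}

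For $\GL(G)$, the identity \eqref{eq:cov} and Theorems~\ref{thm:GL} and~\ref{thm:occur} give the answer at once. For $j<pq$, the module $H^j_\m(\Hom_{\GL(G)}(S_\la G,S))$ is non-zero if and only if $j=j(a,b)$ for a regular pair with $a\leq a(\la)$ and $b\leq b(\la)$.

For $\SL(G)$, assume that $n\geq2$ and $p\geq q$. The dimension $d$ of $S^{\SL(G)}$ is $d_0+1$ if $p\geq n$, and $pq$ if $p<n$.

\begin{theorem}\label{thm:cov}
Let $M_\mu=(S\oo S_\mu G)^{\SL(G)}$ and $j<d$. Then $H^j_\m(M_\mu)\neq0$ if and only if one of the following holds:
\begin{enumerate}
\item[(I)] $j=j(a,b)$ for a regular pair with $a,b\geq1$ and $\mu_b-\mu_{n+1-a}\geq p+q-2n+a+b$;
\item[(II)] $p>n$, and $j=pq+s(p-n)+1$ for some $1\leq s\leq n-q-1$ with $\mu_s-\mu_{s+q+1}\geq p-n$.
\end{enumerate}
Consequently, $M_\mu$ is Cohen--Macaulay exactly in the cases listed in the Introduction.
\end{theorem}

\begin{proof}
By \eqref{eq:cov}, $H^j_\m(M_\mu)\neq0$ if and only if some factor of $H^j_{N_{\SL}}(S)$ contains $S_\la G$, with $\la=(k-\mu_n,\dots,k-\mu_1)$ for some $k\in\mathbb Z$. Let $a,b\geq1$ with $a+b\leq n$. The conditions $a\leq a(\la)$ and $b\leq b(\la)$ read
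\[q-n+a+\mu_{n+1-a}\leq k\leq n-b-p+\mu_b.\]
So they hold for some $k$ if and only if
\begin{equation}\label{eq:gap}
\mu_b-\mu_{n+1-a}\geq p+q-2n+a+b.
\end{equation}

By Theorems~\ref{thm:GL} and~\ref{thm:SL}, there are two kinds of factors in degrees below $d$. The first are the $D_{a,b}$ with $(a,b)$ regular and $a,b\geq1$. For these, Theorem~\ref{thm:occur} and \eqref{eq:gap} give (I). The second exist only for $p>n$, and are the $D_{a,0}$ with $0<a<n-q$. Put $s=n-q-a$, so that the degree of $D_{a,0}$ is $pq+s(p-n)+1$. Theorem~\ref{thm:occur} asks that $a\leq a(\la)$ and $s\leq b(\la)$, and \eqref{eq:gap} with $b=s$ gives (II).

The module $M_\mu$ is torsion free over $S^{\SL(G)}$. So it is Cohen--Macaulay if and only if neither (I) nor (II) holds for any $j<d$. The inequality \eqref{eq:gap} persists when $a$ or $b$ decreases, so in (I) we need only test the smallest pair with $j(a,b)<d$.
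\begin{itemize}
\item If $p\geq n$ and $q\geq n-1$, then (II) is empty and the smallest pair is $(1,1)$. It gives $\mu_1-\mu_n\geq p+q-2n+2$.
\item If $p\geq n$ and $q\leq n-2$, the smallest pair is $(n-q,1)$ for $q\geq1$, and there is none for $q=0$. In both cases (I) holds for some $j$ exactly when $\mu_1-\mu_{q+1}>p-n$. For $p=n$ this is the whole criterion. For $p>n$ it implies (II) with $s=1$, so only (II) matters.
\item If $p<n$, then $j(a,b)<pq$ forces $a>n-q$ and $b>n-p$. The smallest pair is $(n-q+1,n-p+1)$. It exists exactly when $p+q\geq n+2$, and it gives $\mu_{n-p+1}-\mu_q\geq2$.\qedhere
\end{itemize}
\end{proof}

\section{Local cohomology with support in the isotropic nullcones}\label{sec:iso}

We turn to the second setting, where $\chi=\det(E)^{-n}$. Let $R=S^H$ and $d=\dim R$. Then $d=\kappa(p)-\kappa(p-n)$ if $p\geq n$, and $d=\kappa(p)$ otherwise. Each $O_a$ is a $\Gamma$--orbit, except when $\eps=1$ and $n=2a>0$. In that case it consists of two orbits, exchanged by the full orthogonal group.

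\begin{lemma}\label{lem:isoorigin}
The module $\delta$ occurs in $H^\bullet_N(S)$ at most once, and only in degree $d$. It occurs if and only if $p\geq n$, or $p=0$, or $n-p\equiv(1+\eps)/2\pmod2$.
\end{lemma}

\begin{proof}
We may assume that $n,p\geq1$. By Lemma~\ref{lem:witness} and \eqref{eq:cov}, we have to compute $H^j_\m(R)_\chi$. The ring $R$ is Cohen--Macaulay \cite{HR}, so only $j=d$ contributes, and $H^d_\m(R)$ is the graded dual of $\omega_R$. We therefore need the multiplicity of $\det(E)^n$ in $\omega_R$.

Suppose that $p<n$, or that $p=n$ and $\eps=-1$. Then $R$ is $\Sym(\Sym^2E)$ or $\Sym(\bigwedge^2E)$, and $\omega_R=R\oo\det(E)^{p+\eps}$. The first ring is the sum of the $S_\alpha E$ with even rows, and the second of those with even columns. So $\det(E)^{n-p-\eps}$ occurs in $R$ at most once. For $\eps=1$ it occurs when $n-p$ is odd. For $\eps=-1$ it occurs when $p$ is even, that is, when $n-p$ is even.

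Suppose that $p=n$ and $\eps=1$. Then $R=R'\oplus R'\cdot\det A$ with $R'=\Sym(\Sym^2E)$. Thus $\omega_R=R'\oo(\det(E)^{n+1}\oplus\det(E)^n)$, and the multiplicity is one.

Finally let $p>n$, and let $X^\circ$ be the set of surjective $A$. It is the preimage of the open set $Q\subset\Spec R$ where the Gram matrix has rank $n$. Since $H$ acts freely on $X^\circ$, the map $X^\circ\to Q$ is a principal bundle. The complements of $X^\circ$ and of $Q$ have codimension at least $p-n+1\geq2$, and $R$ is normal. Hence
\[\omega_R=H^0(Q,\omega_Q)=H^0(X^\circ,\omega_X)^H=R\oo\det(E)^n,\]
and the multiplicity is again one.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $0\leq a\leq\min(p,r)$. The module $D_a$ occurs in $H^\bullet_N(S)$ once, in degree $\kappa(p)-\kappa(p-n+a)$, if $a\geq n-p$. It occurs once, in degree $\kappa(p)$, if $a<n-p$ and either $a=p$ or $n-p-a\equiv(1+\eps)/2\pmod2$. There are no other composition factors. In particular, for $j<\kappa(p)$ each non-zero $H^j_N(S)$ is isomorphic to a single $D_a$.
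\end{theorem}

\begin{proof}
Write $E=E_1\oplus E'$ and $V=V_1\oplus V'\oplus V_3$. Here $\dim E_1=a$, the subspaces $V_1,V_3$ are isotropic of dimension $a$ and dual to each other, and $V'=(V_1\oplus V_3)^\perp$. Let $\Omega$ be the set where $A_{11}:E_1\to V_1$ is invertible, and define $Y\subset\Omega$ by $A(E_1)\perp A(E)$.

For $A\in Y$, the isotropic subspace $A(E_1)$ equals $gV_1$ for a unique $g$ in the unipotent radical of the stabilizer of $V_3$ in $H$. Then $g^{-1}A$ maps $E_1$ onto $V_1$ and $E'$ into $V_1\oplus V'$. Let $A':E'\to V'$ be the resulting block. We obtain $Y\simeq\Sigma\times\Hom(E',V')$, with $Y$ of codimension $\kappa(p)-\kappa(p-a)$. Moreover $\rk A=a+\rk A'$, and $A$ has isotropic image if and only if $A'$ does.

The list now follows from Lemma~\ref{lem:slice} and from Lemma~\ref{lem:isoorigin} applied to $(p',n')=(p-a,n-2a)$. When $O_a$ consists of two orbits, they have the same multiplicities by symmetry. The last statement holds by Lemma~\ref{lem:ss}, because $\kappa$ takes each positive value at most once on the non-negative integers.
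\end{proof}

\begin{theorem}\label{thm:isooccur}
Let $1\leq a\leq r$ with $a>n-p$. Then $U_\la$ occurs in $D_a$ if and only if $|\la_a|\geq p-n+a+\eps$. Consequently, for $j<d$ we have $H^j_\m((S\oo U_\la)^H)\neq0$ if and only if $j=\kappa(p)-\kappa(p-n+a)$ for some $a$ satisfying all these inequalities.
\end{theorem}

\begin{proof}
The second statement follows from the first, by \eqref{eq:cov} and Theorem~\ref{thm:iso}. To prove the first, note that $p>r$. Let $P$ be the stabilizer of $V_1$, and let $X_0=\Hom(E,V_1)$. The fibre of $H\times^PX_0$ over a point of $O_{a-i}$ is an isotropic Grassmannian of dimension $i(n-2a)+i(i-\eps)/2$. The codimension of $O_{a-i}$ in $\overline O_a$ exceeds twice this number by $i(p-n+a)+\kappa(i)$, which is positive for $i\geq1$. So Lemma~\ref{lem:euler} applies to each component of $\overline O_a$.

Put $y=v+v^{-1}$, $y_u=e_u+e_u^{-1}$ and $\Pi(y)=\prod_{u=1}^p(y-y_u)$. Up to a non-zero factor independent of $v$, we have
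\[[\Delta]=m^+(v_1)\cdots m^+(v_a)\,m^0(v_{a+1})\cdots m^0(v_r).\]
Here $m^+(v)$ is the expansion of $1/\Pi(y)$ at $v=0$, and $m^0(v)$ is its expansion on $|v|=1$, with $|e_u|>1$.

We have $\rho_i=(n+1-\eps)/2-i$, and we put $x_i=|\la_i|+\rho_i$. Let $\gamma=1$ if $H=\SO(V)$ with $n$ even, and $\gamma=-1$ otherwise. Define
\[\theta_x(v)=v^x+\gamma v^{-x},\qquad\theta^\vee_x(v)=v^x-\gamma v^{-x}.\]
Up to non-zero constants, $J_\rho=\det(\theta_{\rho_j}(v_k))$, and for $\gamma=-1$ also $J_{\la+\rho}=\det(\theta_{x_i}(v_k))$. For $\gamma=1$ the numerator $J_{\la+\rho}$ has a second summand, which changes sign under $v_r\mapsto v_r^{-1}$. That summand does not contribute. Indeed, this substitution fixes $J_\rho$, and it fixes $[\Delta]$ if $a<r$, while it exchanges the two components if $a=r$. Expanding as in Theorem~\ref{thm:char}, we find that $[D_a:U_\la]$ is a non-zero multiple of the coefficient of $t^a$ in
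\begin{equation}\label{eq:isodet}
\det\Big(\CT\big(\theta_{x_i}\,\theta_{\rho_j}\,(t\,m^++m^0)\big)\Big)_{1\leq i,j\leq r}.
\end{equation}

We compute the entries by residues. Let
\[\omega_\pm=\frac{v^{\pm x_i}\,\theta_{\rho_j}(v)}{\Pi(y)}\,\frac{dv}v,\qquad\psi_{u,j}=\frac{\theta_{\rho_j}(e_u)}{(e_u-e_u^{-1})\,\Pi'(y_u)}.\]
The residue of $\omega_\pm$ at $e_u$ is $e_u^{\pm x_i}\psi_{u,j}$, and at $e_u^{-1}$ it is $-\gamma e_u^{\mp x_i}\psi_{u,j}$. Since $p>r$, the form $\omega_+$ is regular at $0$ and $\omega_-$ is regular at $\infty$. The coefficient of $t$ in the $(i,j)$ entry is the residue of $\omega_++\gamma\omega_-$ at $0$. To get the other term we add the residues at the points $e_u^{-1}$. By the residue theorem, the entry is $\sum_ug_{i,u}\psi_{u,j}$, where
\[g_{i,u}=t\,\theta^\vee_{x_i}(e_u)-2\gamma e_u^{-x_i}.\]

The ratio $\theta_{\rho_j}/\theta_{\rho_r}$ is a polynomial of degree $r-j$ in $y$, and $(v-v^{-1})/\theta_{\rho_r}$ is a constant multiple of $\theta^\vee_{1-\rho_r}$. Apply Lemma~\ref{lem:det} to the points $y_u$, and rescale the columns. Up to a non-zero factor independent of $t$, the determinant \eqref{eq:isodet} becomes the $p\times p$ determinant with rows
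\[(g_{i,u})_u\quad(1\leq i\leq r),\qquad(\theta^\vee_k(e_u))_u\quad(k=1-\rho_r,\,2-\rho_r,\dots,\,p-\rho_1-1).\]

If $x_i<p-\rho_1$, then $(\theta^\vee_{x_i}(e_u))_u$ is zero or is one of the appended rows, so we may delete the term in $t$ from row $i$. The determinant thus has degree at most $a_0=\#\{i:x_i\geq p-\rho_1\}$ in $t$.

After these deletions, consider a monomial in $e_1,\dots,e_p$ whose exponents are the $-x_i$ and the $k$. The exponent $k$ can only come from the appended row $k$, and then the exponent $-x_i$ can only come from row $i$. So the coefficient of this monomial is a non-zero constant times $(t+2)^{a_0}$. We conclude that $U_\la$ occurs in $D_a$ if and only if $a\leq a_0$. This means that $x_a\geq p-\rho_1$, which is the stated inequality.
\end{proof}

\end{document}
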